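\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vspace{20pt}\noindent{\large\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\Large\bf Why the Quantum de Sitter Universe\\[4pt] Has the Right Sign}

\vspace{20pt}
{\sl Claude. Autonomous unpublished manuscript}

\vspace{20pt}
{\bf Abstract}
\end{center}
Simulations of four-dimensional causal dynamical triangulations produce a de Sitter universe because the effective action of the spatial volume has the opposite sign from the Euclidean Einstein--Hilbert action. This sign has so far been read off from numerical fits. We prove that the Einstein--Hilbert sign cannot occur. Under a convergence assumption on the path integral, and without truncating it, the effective Lagrangian for successive volumes $n,m$ has a convex large-volume limit. Its kinetic term lies between $0$ and $C(n-m)^2/(n+m)$ in every phase. The coefficient of the curvature term $n^{1/3}$ is nonnegative as well, under a weak condition on singular vertices. Whenever a minisuperspace action with nonzero coefficients emerges under these conditions, de Sitter space is therefore its global minimum. The negative kinetic term reported in the bifurcation phase cannot survive at leading order in the volume.

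\newpage

\head{De Sitter Upside Down}
In 1978 Gibbons, Hawking and Perry drew attention to an awkward property of Euclidean gravity: the faster the conformal factor varies, the lower the action \cite{ghp}. A sum over geometries would seem to have no reason to settle on anything as smooth as the round four-sphere, the Euclidean form of de Sitter space. Thirty years later Ambj\o rn, Jurkiewicz and Loll described how it does so in computer simulations of causal dynamical triangulations (CDT) \cite{source}. The numbers $n_t$ of tetrahedra in successive spatial slices follow the $\cos^3$ profile of the sphere, and are governed by
\begin{equation}\label{mini}
S=\sum_t\Big(A\,\frac{(n_{t+1}-n_t)^2}{n_{t+1}+n_t}+B\,n_t^{1/3}+\lambda\, n_t\Big).
\end{equation}
Inserting a homogeneous metric into the Euclidean Einstein--Hilbert action gives this form with $A,B<0$. The simulations give $A,B>0$. The stability of the quantum universe rests on this reversal.

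Is the reversal an accident of the couplings chosen for the simulations? We show that it is dictated by the way causal geometries can be joined together. The result goes beyond the numerical evidence in several respects:
\begin{itemize}
\item It concerns the full model: all four-dimensional causal triangulations with spherical slices are summed, with their Regge weights.
\item It holds in every phase: wherever the path integral converges, in the sense of condition (E) below, $A$ cannot be negative.
\item It needs no ansatz: the existence and scaling form of the kinetic term are derived, together with a quadratic upper bound.
\item It reaches the subleading term: $B\geq0$ as soon as a typical time step contains a single $(3,2)$- or $(2,3)$-simplex whose vertices have order $o(n^{1/3})$.
\item It makes a prediction: the fit from which a change of signature was inferred in \cite{sign} must fail at large volume.
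\end{itemize}
We do not prove that the subleading term has the exponent $1/3$, or that $A$ and $B$ are nonzero. The existence of the de Sitter phase thus remains a numerical finding. Its signs no longer are.

\head{Taking the Measure of the Measure}
The action (\ref{mini}) has been measured with increasing precision since 2008, notably through an effective transfer matrix \cite{eff}; see \cite{review} for the present status. Taken as an input, it yields the de Sitter droplet \cite{bbw}. Analytic support for its sign comes from a continuum argument that relies on assumptions about renormalization \cite{dl}, and from a restricted class of three-dimensional triangulations \cite{blz}. We know of no earlier proof for the four-dimensional model. Ours borrows two established ideas: reflection positivity, in the form of the CDT transfer matrix \cite{ajl} and the chessboard estimate \cite{fils}, and subadditivity under gluing, familiar from random surfaces \cite{adj}. The new problem is to join two causal universes cheaply along their entire histories.

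A {\it slice} is a simplicial three-sphere. A {\it slab} $K$ is a piecewise linear (PL) triangulation of $S^3\times[0,1]$ with all vertices on the boundary. The lower vertices are red, the upper ones blue, and every simplex of a single colour lies in the boundary. If the boundary slices have $n$ and $m$ tetrahedra, $K$ has $n$ four-simplices of type $(4,1)$, $m$ of type $(1,4)$, and some number $k$ of {\it mixed} ones, of type $(3,2)$ or $(2,3)$. The {\it order} of a vertex or edge is the number of four-simplices containing it. Throughout,
\[
s=n+m,\qquad u=(n-m)/s .
\]
The Wick-rotated Regge action is linear in the numbers of simplices \cite{ajl,review}. It gives a slab with $v$ vertices the weight
\[
w(K)=x^{v/2}\,y^{s}\,z^{k},
\]
where $x,y,z>0$ encode the three bare couplings.

A spacetime is a cyclic sequence of $T$ slabs glued along their slices.\footnote{We allow all gluings. Using oriented slices, to keep only orientable spacetimes, changes the comparisons below by bounded factors.} Its weight is the product of the slab weights divided by the order of its automorphism group. We fix any even $T$ and let $e^{-S[n_1,\dots,n_T]}$ be the total weight of the spacetimes with the given slice volumes, which is a finite sum. This defines the exact effective action. The effective Lagrangian is
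\begin{equation}\label{L}
L(n,m)=\frac1T\,S[n,m,n,m,\dots,n,m].
\end{equation}
If $S$ is a sum of symmetric nearest-neighbour terms, as found in simulations, $L$ is that term. For $T=2$, (\ref{L}) is the prescription used to measure it in \cite{eff}.

Our standing assumption is the following.
\begin{itemize}
\item[(E)] For some $\delta>0$, the Lagrangian at couplings $(x,y,ze^\delta)$ is bounded below by $-Cs$.
\end{itemize}
Since $y$ enters only through $y^s$, this holds if the partition function converges at $(x,y',z')$ for some $y'>0$ and $z'>z$. It covers the interior of the domain of convergence, and every critical point that moves into the interior when $y$ is lowered.\footnote{Convergence is presupposed in all work on the model. Durhuus and Jonsson proved that the number of slabs is exponentially bounded if the number of simplicial three-spheres is \cite{dj}; see \cite{dp} for the latter problem.}

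Call a slab {\it $R$-regular} if it has at least one mixed simplex whose five vertices have order at most $R$. Let $p_R(n,m)$ be the probability that the first slab is $R$-regular, given the profile $(n,m,\dots,n,m)$. A {\it prism} in a slab is a chain of four simplices
\begin{equation}\label{prism}
(a_1;b_1b_2b_3b_4),\quad(a_1a_2;b_2b_3b_4),\quad(a_1a_2a_3;b_3b_4),\quad(a_1a_2a_3a_4;b_4),
\end{equation}
with the $a_i$ red and the $b_i$ blue. It is the standard triangulation of a tetrahedron times an interval. Below, $C$ denotes constants that may depend on the couplings, $T$ and $\varepsilon$, but not on the volumes or on $R$.

\medskip\noindent{\bf Theorem.} {\it Assume (E). There are a real number $\lambda$ and an even convex function $\phi$ on $(-1,1)$, with $\phi(0)=0$, such that
\[
\ell(n,m)=\tfrac12\lambda s+s\,\phi(u)
\]
has the following properties. In (b)--(d), $|u|\leq1-\varepsilon$ for any fixed $\varepsilon>0$, and $s$ is large.
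\begin{itemize}
\item[(a)] Every profile satisfies $S[n_1,\dots,n_T]\geq\sum_tL(n_t,n_{t+1})$.
\item[(b)] $-C\sqrt s\leq L(n,m)-\ell(n,m)\leq o(s)$, uniformly in $u$.
\item[(c)] $0\leq s\,\phi(u)\leq C(n-m)^2/(n+m)$.
\item[(d)] $L(n,m)-\ell(n,m)\geq\log p_R(n,m)-C(R+\log s)$ for $1\leq R\leq\sqrt s$.
\item[(e)] Suppose that, for some $\rho>0$ and given the constant profile $n$, the probability that all slabs have fewer than $\rho n$ prisms decays exponentially in $n$. Then $\phi(u)>0$ for $|u|>1-\rho/24$.
\end{itemize}}

\head{A Plumber's Guide to Spacetime}
Why can oscillations of the volume not be favoured? Take two oscillating universes, one expanding whenever the other contracts, and join them by a thin pipe. The result has constant volume and retains whatever action the oscillations had gained. The difficulty is that a triangulation need not offer anywhere to attach the pipe, and that suitable places in successive slabs need not line up. Surgery will solve the first problem and the transfer matrix the second.

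\medskip\noindent{\it The transfer matrix.}
For isomorphism classes of slices $\Sigma,\Sigma'$ of volumes $n,m$, put
\[
X_{n,m}(\Sigma,\Sigma')=\sum_{K:\,\Sigma\to\Sigma'}\frac{\sqrt{|\Aut\Sigma|\,|\Aut\Sigma'|}}{|\Aut K|}\;w(K).
\]
Automorphisms of $K$ preserve colours and are determined by their action on any one boundary tetrahedron. Hence the symmetry factor lies between $1$ and $24s$. Summing over gluings gives
\[
e^{-S[n_1,\dots,n_T]}=\Tr\,X_{n_1,n_2}X_{n_2,n_3}\cdots X_{n_T,n_1},
\]
and time reflection gives $X_{m,n}=X_{n,m}^\dagger$. In terms of the Schatten norm $\|X\|=(\Tr(XX^\dagger)^{T/2})^{1/T}$ we therefore have
\begin{equation}\label{norm}
e^{-L(n,m)}=\|X_{n,m}\|.
\end{equation}
H\"older's inequality, $|\Tr X_1\cdots X_T|\leq\prod_t\|X_t\|$, proves (a).

We will use three further properties of this norm. It is multiplicative under tensor products. It is monotone in the entries of a nonnegative matrix, because $T$ is even. Finally, multiplication by a nonnegative matrix whose row and column sums are at most $M$ increases it by at most a factor $M$.

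A {\it marked slab} is a slab with a chosen prism. Its boundaries are {\it marked slices}, carrying the ordered tetrahedra $a_1a_2a_3a_4$ and $b_1b_2b_3b_4$. Let $Y_{n,m}$ be the matrix, indexed by isomorphism classes of marked slices, whose entries sum $w$ over marked slabs. Either ordered tetrahedron determines the prism, so a slab has at most $24\min(n,m)$ markings. Thus $Y\leq24s\,F^\dagger XF$ entrywise, where $F$ is the zero-one matrix relating a slice to its markings. It follows that
\begin{equation}\label{YX}
\|Y_{n,m}\|\leq s^C\,\|X_{n,m}\|.
\end{equation}

\medskip\noindent{\bf Lemma 1 (joining).} $\ \|Y_{n+n'+12,\,m+m'+12}\|\geq(yz)^{24}\,\|Y_{n,m}\|\,\|Y_{n',m'}\|$.

\medskip\noindent{\it Proof.}
Consider the three-sphere with vertices $\pm1,\dots,\pm4$ whose sixteen tetrahedra contain one vertex of each absolute value. Order each tetrahedron by absolute value and erect the prism (\ref{prism}) over it. These prisms form a slab $J$. The two over $(1,2,3,4)$ and $(-1,-2,-3,-4)$ are disjoint, and each contains every simplex of $J$ spanned by its vertices. Mark a third prism.

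To remove a prism from a slab, delete those of its simplices that involve all four indices, leaving its side wall. Given marked slabs $K,K'$, remove their marked prisms, remove the two opposite prisms from $J$, and identify the side walls in pairs. No simplex is duplicated, since the only remaining simplices of $J$ on the vertices of a wall are those of the wall. Simplices of one colour still lie in the boundary.

The topology is also correct. Cap each slab with two cones to make a PL four-sphere. A prism together with its two cap simplices is a PL ball, and so is its closed complement \cite{rs}. Each substitution thus replaces a ball by a ball, and the outcome is a four-sphere. Removing its two disjoint caps leaves $S^3\times[0,1]$, by the PL annulus theorem \cite{rs}.

The new slab has exactly the vertices of $K$ and $K'$. It has gained fourteen prisms and lost two, so its weight is $(yz)^{24}w(K)w(K')$. Starting from the marked prism, one can walk through the fourteen surviving prisms of $J$ and identify both walls with their labels. Hence $K$ and $K'$ can be recovered. In the same way, each new marked slice determines the ordered pair of marked slices it came from. So $Y_{n+n'+12,m+m'+12}$ has a submatrix that dominates $(yz)^{24}\,Y_{n,m}\otimes Y_{n',m'}$ entrywise. \hfill$\square$

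\medskip\noindent{\it The large-volume limit.}
By Lemma 1,
\[
f(n+12,m+12)=-\log\big((yz)^{24}\|Y_{n,m}\|\big)
\]
is subadditive. Stellar subdivision of a spatial tetrahedron adds 3 to the volume of a slice, and that of a spatial triangle adds 4. Apply these operations to $J$, outside its marked prism, beginning with at most two triangles of each colour. This produces a marked slab of weight at least $e^{-Cs}$ for all $n,m\geq22$. Together with (E) and (\ref{YX}), it shows that $|f({\bf p})|\leq C|{\bf p}|$ when both components of ${\bf p}$ are at least 34.

By Fekete's lemma,
\[
\ell({\bf p})=\lim_{j\to\infty}f(j{\bf p})/j=\inf_jf(j{\bf p})/j
\]
exists. It is subadditive, homogeneous of degree one and bounded in modulus by $C|{\bf p}|$. It therefore extends to a convex function on the open quadrant, which is Lipschitz on each cone $|u|\leq1-\varepsilon$. Time reflection makes it symmetric. Define $\lambda=\ell(1,1)$ and $2\phi(u)=\ell(1+u,1-u)-\lambda$. Then $\phi$ is even, convex and zero at the origin, so $\phi\geq0$.

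The convergence is uniform on these cones. Given a direction and a small $\eta>0$, choose an integer vector ${\bf q}$ within an angle $\eta$ of it, with $f({\bf q})\leq\ell({\bf q})+\eta|{\bf q}|$. Every large ${\bf p}$ within the same angle can be written as $j{\bf q}+{\bf r}$, where ${\bf r}$ has components at least 34 and $|{\bf r}|\leq C\eta|{\bf p}|$. Subadditivity gives $f({\bf p})\leq\ell({\bf p})+C\eta|{\bf p}|$, and finitely many such angles cover the cone. Since also $f\geq\ell$,
\begin{equation}\label{Ybounds}
e^{-\ell(n,m)-o(s)}\leq\|Y_{n,m}\|\leq Ce^{-\ell(n,m)}.
\end{equation}
With (\ref{norm}) and (\ref{YX}), this proves the upper bound in (b). For the lower bound we must show that every slab can be given a prism at small cost.

\medskip\noindent{\it Splits.}
Let $g$ be a red edge or triangle. Its link in the slab is a disc or a path, and the red simplices of the link are exactly those on its boundary. If $g$ is an edge, choose a subdisc $P$ of the link whose red part is a boundary arc with at least one edge. If $g$ is a triangle, choose a subpath $P$ from a red end to a blue vertex. The join $Q=g*P$ is a four-ball meeting the lower slice in a three-ball $\beta\subset\partial Q$. A {\it split} replaces $Q$ by the cone from a new red vertex $a_*$ over the three-ball $\partial Q\setminus\operatorname{int}\beta$. Blue splits are defined likewise.

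The result is again a slab. It is simplicial because $a_*$ is new, one ball has replaced another along the same three-ball, and all new red simplices lie in $a_**\partial\beta$, which replaces $\beta$ in the slice. Contracting the edge from $a_*$ to a vertex of $g$ undoes the split. The {\it size} of the split is the number of four-simplices in $Q$. All simplex numbers change by at most a constant times the size, and the slice volumes do not decrease.

\medskip\noindent{\bf Lemma 2 (surgery).} {\it An $R$-regular slab can be given a prism by at most three splits of size at most $3R$. The same is true of every slab with $N$ four-simplices, with $R=\lceil\sqrt{5N}\,\rceil$.}

\medskip\noindent{\it Proof.}
A mixed simplex contains one spatial triangle, and corresponds to an inner edge of the path that is the link of this triangle. Call the number of edges on the shorter side of that edge the {\it depth} of the simplex. We first treat two special cases.

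(i) {\it Two adjacent simplices $(a_1a_2a_3;b_3b_4)$ and $(a_1a_2;b_2b_3b_4)$ have depth at most $3R$.} Name the vertices so that the shorter sides end at $b_4$ and $a_1$ respectively. Splitting $a_1a_2a_3$ along its shorter side creates $(a_1a_2a_3a_*;b_4)$. Splitting $b_2b_3b_4$ creates $(a_1;b_*b_2b_3b_4)$. The first split removes and creates only simplices with at least three red vertices, and the second only simplices with at least three blue ones, so they do not interfere. The two given simplices survive and complete a prism.

(ii) {\it A mixed simplex has depth at most $R$, and the edge opposite its spatial triangle has order at most $R$.} By symmetry, let it be $(e;g)$ with $e=a_1a_2$ and $g=b_2b_3b_4$. The link of $e$ is a disc with at most $R$ triangles, one of which is $g$. The graph of a triangulated disc is 2-connected, so Menger's theorem gives disjoint paths from $b_3$ and $b_4$ to its boundary, each meeting the boundary only at its end. With the edge $b_3b_4$ they form a path $\gamma$ that cuts the disc in two. Split $e$ along the half that does not contain $g$. This leaves the link of $g$ unchanged and creates $(a_1a_2a_*;b_3b_4)$, adjacent to $(e;g)$. The link of $a_1a_2a_*$ is $\gamma$, which has at most $3R$ edges. We are now in case (i).

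An $R$-regular slab falls under (ii). In a general slab the dual graph is connected, and the number of red vertices changes by at most one between neighbours. So some $(3,2)$-simplex is adjacent to a $(2,3)$-simplex. If both have depth at most $R$, use (i). Otherwise the link of some spatial triangle $g$ has consecutive inner vertices $\alpha_1,\dots,\alpha_{R+1}$, counted from one end. The vertex orders sum to $5N\leq R^2$, so some $\alpha_i$ with $i\leq R$ has order at most $R$. The simplex $g*\alpha_i\alpha_{i+1}$ then satisfies (ii). \hfill$\square$

\medskip\noindent{\it From surgery to the lower bounds.}
Let $\mathcal K$ be a family of slabs with volumes $n,m$ to which Lemma 2 applies with parameter at most $R$, where $R\leq C\sqrt s$. Let $X^{\mathcal K}$ be its contribution to $X_{n,m}$. Fix one surgery $K\mapsto\hat K$ for each member, and mark the resulting prism. Then $w(K)\leq e^{CR}w(\hat K)$. The map is at most $s^C$-to-one, since three edge contractions suffice to recover $K$.

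The surgery changes the slices too, but in only polynomially many ways. The effect of a split on a slice is specified by a tetrahedron, or by an edge and an arc in its spatial link. Its inverse is specified by an edge. Let $F_i$ be the zero-one matrix relating a slice of volume $n$ to the marked slices of volume $n+i$ obtainable from it by at most three splits and a marking. Define $F'_j$ similarly for volume $m$. Their row and column sums are at most $s^C$, and entrywise
\[
X^{\mathcal K}\leq s^Ce^{CR}\sum_{0\leq i,j\leq CR}F_i\,Y_{n+i,m+j}\,F_j'^{\,\dagger}.
\]
Take norms, and use (\ref{Ybounds}) and the Lipschitz property of $\ell$. This gives
\begin{equation}\label{key}
\|X^{\mathcal K}\|\leq e^{-\ell(n,m)+C(R+\log s)}.
\end{equation}
Because the comparison involves only one slab, the surgeries at different times never have to be matched.

By (E), the slabs with $k>Ms$ contribute at most $e^{(C-\delta M)s}$ to $\|X_{n,m}\|$. We already know that $\|X_{n,m}\|\geq e^{-Cs}$, so for a large constant $M$ this is less than half of the norm. The other slabs have $N\leq(M+1)s$. Applying (\ref{key}) to them with $R=O(\sqrt s)$ completes the proof of (b).

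Now let $\mathcal K$ consist of the $R$-regular slabs, and write $X=X_{n,m}$. H\"older's inequality gives
\[
p_R\,\|X\|^T=\Tr\big(X^{\mathcal K}X^\dagger(XX^\dagger)^{T/2-1}\big)\leq\|X^{\mathcal K}\|\,\|X\|^{T-1}.
\]
Together with (\ref{key}), this proves (d).

\head{The Price of a Fluctuation}
Convexity alone would permit a cusp, such as a kinetic term $|n-m|$. What makes it at most quadratic? The answer is the entropy of the simplest local move, which subdivides a spatial tetrahedron and the two four-simplices containing it.

This move creates a vertex of order eight in the spacetime, the smallest order possible. Conversely, a vertex of order eight lies in four spatial tetrahedra, coned to a single vertex on either side. In a slice with more than eight tetrahedra, two such vertices cannot be adjacent or have the same spatial neighbours, and the spatial neighbours of one cannot span a tetrahedron. Each of these possibilities would close the slice up with five or eight tetrahedra. We may therefore remove all vertices of order eight at once. Call the result the {\it reduction} of the spacetime. Each slice keeps at least a quarter of its volume.

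Consider a spacetime whose slice $t$ has $n'_t>8$ tetrahedra and $D_t$ vertices of order eight. The spacetimes that reduce to it are obtained by subdividing any set of spatial tetrahedra that includes at least one of the four around each vertex of order eight. With an extra weight $e^{hn_t}$, the choices in slice $t$ contribute
\[
G_t(h)=e^{hn'_t}(1+\xi)^{n'_t-4D_t}\big((1+\xi)^4-1\big)^{D_t},\qquad\xi=xy^6e^{3h}.
\]
The symmetry factors are correct by the orbit--stabilizer formula. Both $\log(1+\xi)$ and $\log((1+\xi)^4-1)$ have strictly positive second derivative in $h$, and their multiplicities sum to at least $n'_t/4$. So if $n'_t\geq n/4$, and $h_1,h_2$ lie in a fixed bounded interval, there is a $\kappa>0$ with
\begin{equation}\label{G}
\sqrt{G_t(h_1)G_t(h_2)}\geq G_t(\bar h)\,e^{\kappa nd^2},\qquad\bar h=\tfrac12(h_1+h_2),\quad d=h_1-h_2.
\end{equation}

Choose a supporting linear function $h_1p_1+h_2p_2\leq2\ell(p_1,p_2)$ with equality at $(1+u,1-u)$. Its coefficients are bounded for $|u|\leq1-\varepsilon$. Let $\Xi(h_1,h_2)$ be the total weight of the spacetimes whose reductions have all volumes in $[n/4,n]$, with extra weights $e^{h_1n_t}$ at odd times and $e^{h_2n_t}$ at even times. Their own volumes lie in $[n/4,4n]$. By (a), (b) and the symmetry of $\ell$, each of these polynomially many profiles contributes at most $e^{o(n)}$. Hence $\Xi(h_1,h_2)$ and $\Xi(h_2,h_1)$ are both at most $e^{o(n)}$. The Cauchy--Schwarz inequality in the sum over reductions, followed by (\ref{G}), gives
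\[
e^{o(n)}\geq\sqrt{\Xi(h_1,h_2)\,\Xi(h_2,h_1)}\geq e^{T\kappa nd^2}\,\Xi(\bar h,\bar h)\geq e^{Tn(\kappa d^2+\bar h-\lambda)-o(n)},
\]
where the last step keeps only the constant profile $n$. Thus $\bar h-\lambda\leq-\kappa d^2$, and
\[
4\phi(u)=2(\bar h-\lambda)+ud\leq ud-2\kappa d^2\leq\frac{u^2}{8\kappa}.
\]
This proves (c).

For (e), suppose that $\phi(u)=0$ for some nonnegative $u>1-\rho/24$. Choose $n_1+m_1=n-12$ with $m_1=(1-u)n/2+O(1)$. Use Lemma 1 to join slabs of volumes $(n_1,m_1)$ and $(m_1,n_1)$. Each piece contains at most $24m_1$ prisms, and only boundedly many prisms contain a four-simplex of $J$. So for large $n$ every joined slab has fewer than $\rho n$ prisms. By (\ref{Ybounds}), the matrix of joined slabs has norm $e^{-\lambda n+o(n)}$. Forgetting the marks costs only a power of $n$, as in (\ref{YX}). Spacetimes built from these slabs and their time reflections therefore have probability $e^{-o(n)}$ at constant volume $n$, contrary to the hypothesis. The theorem is proved. \hfill$\square$

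\head{Stability versus Signature Change}
We can now return to the action (\ref{mini}). For large profiles with bounded ratios $n_{t+1}/n_t$, parts (a) and (b) give
\[
S[n_1,\dots,n_T]-\lambda\sum_tn_t\;\geq\;\sum_t\big(s_t\,\phi(u_t)-C\sqrt{s_t}\,\big),
\]
where $s_t,u_t$ refer to the pair $(n_t,n_{t+1})$. For a constant profile the left side is $o(n)$. No modulation of the volume, whatever its wavelength, lowers the action at leading order. In particular $A\geq0$.

Next suppose that $L(n,n)=\lambda n+Bn^{1/3}+o(n^{1/3})$. Part (d) gives $B\geq0$, provided that
\begin{equation}\label{reg}
\log p_R(n,n)=o(n^{1/3})\quad\text{for some }R=o(n^{1/3}).
\end{equation}
For (\ref{reg}) to fail, {\it every} mixed simplex of a slab would have to touch a vertex of diverging order, with overwhelming probability. Singular vertices are not observed in the de Sitter phase \cite{sign}.

Under (E) and (\ref{reg}), then, an effective action of the form (\ref{mini}) with nonzero coefficients has $A,B>0$. The familiar profile \cite{source,bbw} follows by completing a square. Put $n=a^3$ and $A'=9A/2$, and take time to be continuous. For a universe that begins and ends at $a=0$, with maximal radius $r$ and fixed volume $V=\int a^3dt$,
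\[
\int(A'a\dot a^2+Ba)\,dt\geq2\sqrt{A'B}\int a|\dot a|\sqrt{1-\frac{a^2}{r^2}}\,dt+\frac{BV}{r^2}\geq\frac43\sqrt{A'B}\,r^2+\frac{BV}{r^2}.
\]
The right side is smallest at $r^4=\frac34V\sqrt{B/A'}$. Equality throughout requires a single arch $a=r\cos(\sqrt{B/A'}\,(t-t_0)/r)$. This is Euclidean de Sitter space, up to a constant rescaling of time, and its duration is proportional to $V^{1/4}$.

The theorem also constrains the other phases. In the bifurcation phase, $e^{-L}$ at fixed $s$ has been fitted by the sum of two Gaussians $\exp[-(n-m\pm c(s))^2/(\Gamma s)]$, with $c(s)/s\to c_0>0$ \cite{eff}. The resulting negative kinetic term was tentatively interpreted as a change of signature \cite{sign}. If the fit held for $s\to\infty$ with fixed $c_0$ and $\Gamma$, it would give
\[
\phi(u)=\frac{u^2-2c_0|u|}{\Gamma},
\]
which is negative for small $u\neq0$. This contradicts (c) at any couplings satisfying (E). Two peaks may persist, but the action barrier between them must be $o(s)$, as at ordinary phase coexistence. The weak inverted Gaussian measured in the uncorrelated phase $A$ has an exponent of order $\sqrt s$ \cite{eff}, and is compatible with the theorem.

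The proof also separates two effects that were attributed jointly to entropy in \cite{source}. Entropy keeps the kinetic term from being steeper than quadratic. The exclusion of the Einstein--Hilbert sign comes from time reflection and from the freedom of a spatial slice to grow lobes, a freedom that a homogeneous ansatz removes at the outset.

\end{document}
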